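\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\FD}{\mathfrak D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Self-gravitating liquid with a degenerate Taylor sign]{Local Well-Posedness for a Compressible, Self-Gravitating Liquid with a Degenerate Taylor Sign Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local existence and uniqueness for a compressible, self-gravitating liquid with a free surface when the Taylor coefficient is allowed to vanish initially. We require only that its Taylor polynomial in time, which is determined by the data, be bounded below by a positive multiple of $t^k$ for some $k$. The liquid need not be nearly incompressible. For smooth data we show that this condition is also necessary for the existence of a solution that is stable under external forces. The main tool is an energy estimate with a weight depending on both position and frequency.
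\end{abstract}

\maketitle

\section{Introduction}

A barotropic liquid filling a bounded domain $\D_t\subset\R^3$ and moving in its own gravitational field satisfies
\begin{gather}
\rho D_tV+\nabla p+\rho\nabla\phi=0,\qquad D_t\rho+\rho\dv V=0\quad\text{in }\D_t,\qquad D_t=\pa_t+V\cdot\nabla,\label{euler}\\
\Delta\phi=G\rho\chi_{\D_t}\quad\text{in }\R^3,\qquad \phi\to0\ \text{ as }|x|\to\infty,\\
p=0\ \text{ on }\pa\D_t,\qquad D_t\text{ is tangent to }\textstyle\bigcup_t\{t\}\times\pa\D_t.\label{bc}
\end{gather}
Here $G$ is any real constant. Attraction corresponds to $G>0$, and the normalization in \cite{GLL} is $G=-1$. The equation of state $\rho(p)$ is smooth, with $\rho>0$ and $d\rho/dp>0$, on an open interval containing the range of the initial pressure.

Let $\Omega$ be the unit ball, with boundary $\Gamma$ and outer normal $N$. Let $\D_0=x_0(\Omega)$, where $x_0$ is an orientation preserving embedding of $\overline\Omega$. The unknowns are the trajectories $x(t,y)$, $y\in\Omega$, and the enthalpy $h=\int_0^p dp/\rho$, viewed as a function of $(t,y)$. The data $(x_0,V_0,h_0)$ determine the derivatives $x_j=\pa_t^jx|_{t=0}$ and $h_j=\pa_t^jh|_{t=0}$ through the equations. We call the data \emph{compatible to order $m$} if $h_j|_\Gamma=0$ for $j\le m$.

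The existence theory for this problem rests on the Taylor sign condition
\begin{equation}\label{strict}
-\nabla_np\ge\delta>0\quad\text{on }\pa\D_0,
\end{equation}
where $n$ is the outer normal. On the boundary, $-\nabla_np$ is a positive multiple of $b=-\pa_Nh$. Set $b_j=-\pa_Nh_j|_\Gamma$. We say that the data satisfy \emph{the sign condition of order $k$} if, for some $\delta,t_0>0$,
\begin{equation}\label{Tk}
\sum_{j=0}^k b_j(y)\frac{t^j}{j!}\ge\delta t^k,\qquad y\in\Gamma,\quad 0\le t\le t_0.\tag{T$_k$}
\end{equation}
The case $k=0$ is \eqref{strict}. For $k\ge1$ the Taylor coefficient may vanish initially on part or all of the boundary. For example, (T$_1$) says that $b_0\ge0$, and that $b_1>0$ wherever $b_0=0$. Our main result is:

\begin{theorem}\label{main}
For each $k\ge0$ there is an integer $\ell=\ell(k)$ with the following property. Let $2\ell\le r\le\infty$. Suppose that $x_0,V_0,h_0\in H^r(\Omega)$ are compatible to order $r-3$ and satisfy \eqref{Tk}. Then there is $T>0$ such that \eqref{euler}--\eqref{bc} has a solution $(x,h)\in H^{r-\ell}((0,T)\times\Omega)$, with $-\nabla_np\ge\delta't^k$ for some $\delta'>0$. For $T'\le T$, it is the only solution in $H^\ell((0,T')\times\Omega)$ with these data.

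If $r<\infty$ and a sequence of such data, with the same $\delta$ and $t_0$, converges in $H^r$ to $(x_0,V_0,h_0)$, then the solutions exist on a common interval and converge in $H^{r-\ell-1}$.
\end{theorem}

The sign hypothesis is optimal in the following sense. Let the data be smooth and compatible to all orders. An \emph{admissible motion} is a smooth family of embeddings $x(t,\cdot)$ with $\pa_t^jx|_{t=0}=x_j$ for all $j$, such that the enthalpy determined by conservation of mass vanishes on $\Gamma$. It solves the equations with the external force $f[x]=x_{tt}+\nabla_x(h+\phi)$, which vanishes to infinite order at $t=0$. We call a smooth solution $x$ \emph{stable} if there are $T,\ve,C>0$ and an integer $m$ such that
\begin{equation}\label{stable}
\|x'-x''\|_{L^2((0,t)\times\Omega)}\le C\|f[x']-f[x'']\|_{H^m((0,t)\times\Omega)},\qquad0<t\le T,
\end{equation}
for all admissible motions $x',x''$ within distance $\ve$ of $x$ in $H^m((0,T)\times\Omega)$.

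\begin{theorem}\label{iff}
Smooth data that are compatible to all orders have a stable smooth solution if and only if they satisfy \eqref{Tk} for some $k$.
\end{theorem}

Every polynomial can occur on the left of \eqref{Tk}, at least for small bodies; see Proposition \ref{data}. An example to keep in mind is $(t-y_1)^2+t^k$ with $k\ge3$. It vanishes initially on a great circle, and $t\,\pa_tb/b$ is unbounded from above and from below.

Without self-gravity, existence under \eqref{strict} was proved by Lindblad \cite{L1,L2} and Trakhinin \cite{T} using Nash--Moser iteration. Proofs without it were given by Coutand--Hole--Shkoller \cite{CHS} and C.~Luo--J.~Zhang \cite{LZ1}. Recently T.~Luo--R.~Zhang \cite{LZ2} obtained Hadamard well-posedness with velocity and interface in $H^s$, $s>3$. Ginsberg--Lindblad--Luo \cite{GLL} treated the self-gravitating problem for $r\ge8$, assuming \eqref{strict} and that the liquid is nearly incompressible. Ill-posedness with a negative Taylor coefficient goes back to Ebin \cite{E}; see also \cite{H}. Wu \cite{W} allows the coefficient to vanish at the singular crests of two dimensional irrotational water waves. We know of no earlier existence theorem in Sobolev spaces that allows it to vanish on a smooth free surface.

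Theorem \ref{main} weakens the sign hypothesis of these results and removes the smallness assumption of \cite{GLL}. The price is regularity. Our $\ell(k)$ is of order $k^2$, and for $k=0$ we need more derivatives than \cite{GLL}. Also, the necessity in Theorem \ref{iff} concerns stability, and we do not claim nonexistence.

\subsection{The setup for the proof}
We subtract an approximate solution with the correct Taylor coefficients at $t=0$ and solve for a remainder vanishing to high order there. Such remainders preserve the inequality $b\gtrsim t^k$. A Nash--Moser iteration in Section \ref{nonlinear} then reduces Theorem \ref{main} to a tame estimate for the linearized problem, Theorem \ref{linear}. That estimate is proved in Sections \ref{tang}--\ref{ell}, and the necessity in Theorem \ref{iff} is proved in Section \ref{nec}.

\subsection{Energy estimates}
We describe the idea informally. A surface wave of frequency $\la$ behaves like a solution of $\ddot\eta+\la b\eta=0$. Its energy grows at the rate $b_t/b$, which is unbounded. A condition such as $tb_t\le Cb$, in the spirit of Oleinik \cite{O}, would control this, but it does not follow from \eqref{Tk}. Nonnegativity of $b$ alone should not suffice, in view of the example in \cite{CS}.

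Following Colombini--Jannelli--Spagnolo \cite{CJS}, we replace $b$ by $b+\mu$, where $\mu$ is a negative power of $\la$, and multiply the energy by $w=\exp(-\int|\pa_t\log(b+\mu)|\,dt)$. This costs a power of $\la$ when $b$ is a polynomial in $t$. Such energies were combined with a dyadic decomposition in \cite{CDR}.

Here $w$ depends on $y$, and the energy identity acquires a flux term containing $\nabla w$. For sound waves this term is too large. We therefore first show that, up to source terms, a time derivative costs only half a tangential derivative. The variation of the enthalpy is then smaller than that of the velocity by almost $\la^{1/2}$. This compensates for $|\nabla w|/w\lesssim\mu^{-1/2}$.

\section{Lagrangian coordinates and the linearized equations}

Let $Q_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\Gamma$, with $T\le1$. We write $\|\cdot\|_m$ for the norm of $H^m(Q_T)$, and $\|\cdot\|$ for the space-time $L^2$ norm over the relevant domain. Let $E^m$ consist of the functions that remain in $H^m$ when extended by zero to $t<0$. They can be continued past $t=T$ by reflection, so the Sobolev and interpolation inequalities hold in $E^m$ uniformly in $T$. We have
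\begin{equation}\label{poinc}
\|u\|_{L^2(Q_T)}^2\le\int_0^T\|u_t\|_{L^2(Q_t)}^2\,dt,\qquad u\in E^1.
\end{equation}
By \emph{Gr\"onwall's lemma in $T$} we mean that $X(T)^2\lesssim\int_0^TX(t)^2dt+S(T)^2$, with $S$ nondecreasing, implies $X\lesssim S$.

\subsection{The enthalpy formulation}
From now on $\nabla$, $\dv$ and $\curl$ act in $y$, and $\rho=\rho(h)$, $\rho'=d\rho/dh>0$. Let $\kappa=\det\pa x$ and $\varrho=\rho(h_0)\det\pa x_0$. With $u=(x,h)$, the problem is
\begin{equation}\label{lag}
\Phi(u):=\big(x_{tt}+(\pa x)^{-T}\nabla(h+\phi),\ \rho(h)\kappa-\varrho\big)=0,\qquad h|_{\Sigma_T}=0.
\end{equation}
By the disc theorem \cite{P}, $x_0$ extends to a diffeomorphism of $\R^3$ of the same regularity which is the identity outside a ball. For $x$ close to $x_0$ in $C^1$, we extend $x$ by adding to this a fixed Sobolev extension of $x-x_0$ with compact support. With $\chi$ the characteristic function of $\Omega$, the potential is then given by
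\begin{equation}\label{phi}
\dv(A\nabla\phi)=G\varrho\chi\quad\text{in }\R^3,\qquad A=\kappa(\pa x)^{-1}(\pa x)^{-T}.
\end{equation}

\subsection{The compatibility conditions}
Differentiate \eqref{lag} and \eqref{phi} $j$ times at $t=0$. This gives $h_j$, $\phi_j$ and then $x_{j+2}$ in terms of $x_0,\dots,x_j$. By induction, the product rule and Lemma \ref{pot},
\[
x_j\in H^{r-j}(\Omega),\qquad h_j,\ \nabla\phi_j\in H^{r-j-1}(\Omega),\qquad j\le r-3.
\]
If $b$ is a smooth enough function with time derivatives $b_j$ at $t=0$, Taylor's formula shows that \eqref{Tk} is equivalent to $b\gtrsim t^k$ for small $t$. In particular \eqref{Tk} implies (T$_{k+1}$). We may therefore assume $k\ge4$.

\subsection{The linearized problem}
Let $(\xi,\dot h)$ be a variation of $(x,h)$, with $h=\dot h=0$ on $\Sigma_T$, and let $\dot\phi$ be the resulting variation of $\phi$. As in \cite{A,L1}, we use the unknowns
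\[
W=(\pa x)^{-1}\xi,\qquad U=\rho\kappa W,\qquad q=\dot h-W\cdot\nabla h,\qquad\varphi=\dot\phi-W\cdot\nabla\phi.
\]
The variation of $\kappa$ is $\dv(\kappa W)$, and that of the Eulerian density is $-\dv_x(\chi\varrho\kappa^{-1}\xi)$. Hence
\[
\Phi'(u)(\xi,\dot h)=\big(\xi_{tt}+\nabla_x(q+\varphi)+\nabla_x^2(h+\phi)\,\xi,\ \ \rho'\kappa q+\dv U\big).
\]
Multiply the first component by $(\pa x)^T$ and the second by $c=1/(\rho'\kappa)$. The linearized problem becomes
\begin{equation}\label{lin}
\begin{gathered}
gU_{tt}+B_1U_t+B_0U+\nabla(q+\varphi)=F_1,\qquad q+c\dv U=F_2\quad\text{in }Q_T,\\
q=\beta\eta\quad\text{on }\Sigma_T,\quad\eta:=U\cdot N,\qquad\qquad\dv(A\nabla\varphi)=\dv(\chi B_2U)\quad\text{in }\R^3.
\end{gathered}
\end{equation}
Here $g=(\pa x)^T\pa x/(\rho\kappa)$, $\beta=-\pa_Nh/(\rho\kappa)$ and $B_2=-G\varrho/(\rho\kappa)$, and $B_0,B_1$ are matrices.

We study \eqref{lin} for general coefficients given on a fixed interval $[0,T_0]$, with $g,A$ symmetric and $A=I$ outside a fixed ball. Let $M_n$ be one plus the sum of their $C^n$ norms. Let $\hat\beta$ be the Taylor polynomial of $\beta$ in $t$, at $t=0$, of degree $2k$. Put
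\[
J=(k+2)(k+3),\qquad d_0=2J+k+4,
\]
and assume that
\begin{equation}\label{ass}
g,\,A,\,c\ge M^{-1},\qquad M_{d_0+2}\le M,\qquad\beta\ge\delta t^k,\quad\hat\beta\ge\delta t^k\quad\text{on }\Sigma_{T_0}.
\end{equation}

\begin{theorem}\label{linear}
Assume \eqref{ass}. Let $m\ge2$ and $T\le T_0$, let the coefficients be in $C^{m+d_0}$, and let $F=(F_1,F_2)\in E^{m+d_0}$. Then \eqref{lin} has a solution $(U,q)\in E^m$ with
\begin{equation}\label{tame}
\|(U,q)\|_m\le C\big(\|F\|_{m+d_0}+M_{m+d_0}\|F\|_{d_0+2}\big),\qquad C=C(m,k,\delta,M,T_0).
\end{equation}
One solution satisfies this for all $m$ for which the hypotheses hold. Moreover, \eqref{tame} holds for every solution in $E^{m+d_0+2}$.
\end{theorem}

\section{Existence for Euler's equations}\label{nonlinear}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=d_0+20$ and $\ell=19d$.

\emph{The approximate solution.} By the trace theorem \cite{LM}, or Borel's lemma if $r=\infty$, there is $u^a=(x^a,h^a)\in H^{r-2}(Q_1)$ whose time derivatives at $t=0$ are $(x_j,h_j)$, $j\le r-3$. For $f$ defined on $\Sigma_T$, let $\cH f$ be $f(t,y/|y|)$ times a radial cutoff that equals one near $\Gamma$ and zero near the origin. Replace $h^a$ by $h^a-\cH h^a$. Then $u^a\in H^{r-3}$ and $h^a|_\Gamma=0$. By the compatibility conditions, $\Phi(u^a)\in E^{r-10}$ on a short interval $[0,T_0]$.

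For $v=(v_1,v_2)\in E^{2d}(Q_{T_0})$ set
\[
u=u^a+(v_1,\,v_2-\cH v_2),\qquad\Psi(v)=\Phi(u)-\Phi(u^a).
\]
We have $-\pa_Nh\ge(\delta/2-C\|v\|_{2d})t^k$ if $T_0$ is small, and $\hat\beta$ does not depend on $v$. So for small $T_0$ and $\ve_0$, \eqref{ass} holds with fixed constants whenever $\|v\|_{2d}\le\ve_0$. The product and chain rules and Lemma \ref{pot} give $M_n\lesssim1+\|v\|_{n+10}$. Applied to \eqref{lag} and to the first two variations of \eqref{phi}, they also give
\begin{equation}\label{N1}
\begin{gathered}
\|\Psi(v)\|_{s-d}\lesssim1+\|v\|_s,\qquad\|\Psi'(v)z\|_d\lesssim\|z\|_{2d},\\
\|\Psi(v+z)-\Psi(v)-\Psi'(v)z\|_d\lesssim\|z\|_{2d}^2,
\end{gathered}
\end{equation}
for $2d\le s\le r-11$ and $\|v\|_{2d},\|v+z\|_{2d}\le\ve_0$. By Theorem \ref{linear}, the equation $\Psi'(v)z=f$ has a solution, with $z_2|_\Gamma=0$, such that
\begin{equation}\label{N2}
\|z\|\lesssim\|f\|_d,\qquad\|z\|_{s-2d}\lesssim\|f\|_{s-d}+\|v\|_s\|f\|_d.
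\end{equation}

Let $f=-\zeta(t/T)\Phi(u^a)$, where $\zeta\in C_c^\infty(\R)$ equals one on $[0,1]$. By \eqref{poinc}, $\|f\|_s\lesssim T$ for $s\le r-11$. If $\Psi(v)=f$, then $\Phi(u)=0$ on $Q_T$.

\emph{The iteration.} We use the scheme of \cite{Mo,SR}. Define $S_\theta$ by extension in $y$, followed by convolution at scale $1/\theta$ with a Schwartz kernel supported in $t\ge0$, with integral one and vanishing higher moments. Then $S_\theta$ preserves each $E^s$, and
\[
\|S_\theta z\|_s\lesssim\theta^{s-s'}\|z\|_{s'},\qquad\|z-S_\theta z\|_{s'}\lesssim\theta^{s'-s}\|z\|_s,\qquad s'\le s.
\]
Let $v^0=0$ and $\theta_{n+1}=\theta_n^{3/2}$. Let $z^n$ solve $\Psi'(v^n)z^n=f-\Psi(v^n)$, and set $v^{n+1}=v^n+S_{\theta_n}z^n$. Write $e_n=\|f-\Psi(v^n)\|_d$ and $K_n=1+\|v^n\|_s$. As long as the iterates stay in the ball $\|v\|_{2d}\le\ve_0$, \eqref{N1} and \eqref{N2} give $\|z^n\|\lesssim e_n$ and $\|z^n\|_{s-2d}\lesssim K_n$. Hence, for $23d\le s\le r-11$,
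\begin{equation}\label{rec}
\|v^{n+1}-v^n\|_{2d}\lesssim\theta_n^{2d}e_n,\qquad K_{n+1}\lesssim\theta_n^{2d}K_n,\qquad e_{n+1}\lesssim\theta_n^{4d-s}K_n+\theta_n^{4d}e_n^2.
\end{equation}
Take first $s=23d$. Choose $\theta_0$ large, and then $T$ so small that $e_0\le\theta_0^{-9d}$. By induction $K_n\le\theta_n^{5d}$ and $e_n\le\theta_n^{-9d}$, and $\|v^n\|_{2d}\le\ve_0/2$. So $v^n$ converges in $E^{2d}$ to a solution of $\Psi(v)=f$.

For larger $s$, \eqref{rec} gives $K_n\le C_s\theta_n^{5d}$. A bound $e_n\lesssim\theta_n^{-a}$ with $a\ge9d$ then improves to the same bound with exponent $\min(a+d/3,\,2(s-9d)/3)$. After finitely many steps,
\[
\|v^{n+1}-v^n\|\lesssim\theta_n^{-2(s-9d)/3},\qquad\|v^{n+1}-v^n\|_s\lesssim\theta_n^{7d}.
\]
Interpolation gives $\|v^{n+1}-v^n\|_{s-18d}\lesssim\theta_n^{-5d}$. Thus $u\in H^{r-\ell}$. The lower bound for $-\nabla_np$ follows from Taylor's formula, after decreasing $T$.

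\emph{Uniqueness and continuity.} Let $t\le T$. Let $u',u''\in u+E^{4d}(Q_t)$ be close to $u$ in $H^{4d}(Q_t)$, with enthalpies vanishing on $\Gamma$, and put $z=u''-u'$. After continuation past time $t$, the coefficients at $u'$ satisfy \eqref{ass}. The last statement of Theorem \ref{linear} and \eqref{N1} give, on $Q_t$,
\[
\|z\|\lesssim\|\Phi'(u')z\|_d\lesssim\|\Phi(u'')-\Phi(u')\|_d+\|z\|_{2d}^2.
\]
Since $\|z\|_{2d}^2\lesssim\|z\|\,\|z\|_{4d}$, we conclude that
\begin{equation}\label{lip}
\|u''-u'\|\lesssim\|\Phi(u'')-\Phi(u')\|_d\quad\text{on }Q_t,\text{ uniformly in }t.
\end{equation}
A second solution $u'\in H^\ell$ has the same time derivatives at $t=0$, so $u'-u\in E^{4d}$. If $u'=u$ up to a time $t_*\ge0$, then $\|u'-u\|_{H^{4d}(Q_t)}\to0$ as $t\downarrow t_*$. By \eqref{lip}, $u'=u$ beyond $t_*$, which proves uniqueness.

All the constants above are uniform along a sequence of data as in the theorem. The solutions are therefore bounded in $H^{r-\ell}$ on a common interval. They converge in $H^{r-\ell-1}$ by compactness and uniqueness.
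\end{proof}

Applied to admissible motions, \eqref{lip} also proves the sufficiency in Theorem \ref{iff}.

\section{Tangential operators and weights}\label{tang}

In Sections \ref{tang}--\ref{ell} we assume \eqref{ass}. Implicit constants may depend on $k,\delta,M,T_0$ and the number of derivatives. They do not depend on $T$, $\la$ or the higher norms $M_n$. The letter $a$ denotes any coefficient in \eqref{lin}, or $1/c$, or a first time derivative of one of these. Functions vanish to sufficiently high order at $t=0$ unless we say otherwise.

\subsection{The tangential derivatives}
Rotations act on tensor fields by pullback, $u\mapsto R^*u$. Their generators $Z_1,Z_2,Z_3$ obey the Leibniz rule. They commute with $\nabla$, with $\dv$, with multiplication by $\chi$ and with the map $U\mapsto\eta$. Write $Z^\alpha$ for a product of $|\alpha|$ of them. Given $n\ge0$, let
\[
\FD=\{\pa_t^iZ^\alpha:\ |\alpha|\le n,\ i+|\alpha|\le n+J\},\qquad[u]=\sum_{D\in\FD}\|Du\|.
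\]
For $D\in\FD$ we have
\begin{equation}\label{leib}
[au]+\|[D,a]u_t\|+\|\pa_t[D,a]u\|\lesssim[u]+M_{n+J+1}\|u\|.
\end{equation}
Indeed, each term has the form $(D'a)(D''u)$ with $D''\in\FD$ and total order at most $n+J+1$. If $D'$ has order $i\le J+1$, the term is $O([u])$. Otherwise let $|u|_j=\sum_{i'+|\alpha|\le j}\|\pa_t^{i'}Z^\alpha u\|$. Interpolation bounds the term by
\[
M_i|u|_{n+J+1-i}\lesssim M_{J+1}|u|_n+M_{n+J+1}\|u\|.
\]
In the same way, for space-time derivatives $\pa^\alpha$ of order at most $m$,
\begin{equation}\label{moser}
\|au\|_m\lesssim\|u\|_m+M_{m+1}\|u\|,\qquad\|[\pa^\alpha,a]u\|\lesssim\|u\|_{m-1}+M_{m+1}\|u\|.
\end{equation}

\subsection{The dyadic decomposition}
The eigenvalues of $-\sum Z_i^2$ are $L(L+1)$, $L=0,1,\dots$, and we call $L$ the degree. A product of fields of degrees $L_1$ and $L_2$ contains only degrees between $|L_1-L_2|$ and $L_1+L_2$. Let $P_\la$, $\la=1,2,4,\dots$, be a smooth dyadic partition of unity in $L$, and write $u_\la=P_\la u$. The standard bounds for smooth spectral multipliers on $SO(3)$ give
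\begin{equation}\label{kernel}
P_\la u=\int_{SO(3)}K_\la(R)\,R^*u\,dR,\qquad|K_\la(R)|\le C_j\la^3(1+\la|R|)^{-j}\quad\text{for all }j,
\end{equation}
where $|R|$ is the angle of rotation. On the range of $P_\la$, the operator $\la^{-1}Z_i$ has a representation of the same kind. So does $\la Z_i(\sum Z_j^2)^{-1}$ when $\la\ge2$.

\subsection{The weights}
Set
\[
\vt=\frac12+\frac1{k+2}\le\frac23,\qquad\mu=\la^{-k/(k+2)},\qquad\text{so that}\quad\mu^{-1/2}=\la^{1-\vt}.
\]
For $y\in\R^3\setminus\{0\}$ define
\[
w=w_\la(t,y)=\exp\Big(-\int_0^t\big|\pa_s\log\big(\hat\beta(s,y/|y|)+\mu\big)\big|\,ds\Big).
\]

\begin{lemma}\label{weight}
We have $\la^{-2k}\lesssim w_\la\le1$, and $w_\la\approx w_{\la'}$ if $\la\approx\la'$. Moreover,
\begin{gather}
w(t,Ry)\lesssim(1+\la|R|)^{8k}w(t,y),\qquad|y|\,|\nabla w|\lesssim\la^{1-\vt}w,\label{wy}\\
\pa_tw\le0,\qquad\pa_t\big(w(\beta+\mu)\big)\le Cw(\beta+\mu)\quad\text{on }\Gamma.\label{wt}
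\end{gather}
\end{lemma}

\begin{proof}
For fixed $y\in\Gamma$, the function $\Theta=\log(\hat\beta+\mu)$ has at most $2k$ intervals of monotonicity in $t$. Therefore
\[
-\log w(t,y)=\max_{0\le s_0\le\dots\le s_{2k}\le t}\ \sum_{i=1}^{2k}|\Theta(s_i,y)-\Theta(s_{i-1},y)|.
\]
Since $\la^{-1}\le\hat\beta+\mu\le C$, we get $w\gtrsim\la^{-2k}$. Changing $\Theta$ uniformly by at most $\ve$ changes the maximum by at most $4k\ve$. This shows that $w_\la\approx w_{\la'}$.

A nonnegative $C^2$ function on $\Gamma$ has a Lipschitz square root (Glaeser's inequality). Hence
\[
|\Theta(s,y)-\Theta(s,y')|\le2\log\big(1+C\mu^{-1/2}|y-y'|\big),
\]
and \eqref{wy} follows. By definition, $w$ and $w(\hat\beta+\mu)$ are nonincreasing in $t$. Finally, \eqref{ass} gives
\[
\Big|\pa_t\log\frac{\beta+\mu}{\hat\beta+\mu}\Big|\le\frac{|\beta_t-\hat\beta_t|}{\beta+\mu}+\frac{|\hat\beta_t|\,|\beta-\hat\beta|}{(\beta+\mu)(\hat\beta+\mu)}\lesssim\frac{t^{2k}}{t^k}+\frac{t^{2k+1}}{t^{2k}}\lesssim1.\qedhere
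\]
\end{proof}

On $Q_T$, $\Sigma_T$ or $(0,T)\times\R^3$ define
\[
\|u\|_{X^s}^2=\sum_\la\la^{2s}\|u_\la\|^2,\qquad\|u\|_{Y^s}^2=\sum_\la\la^{2s}\|w_\la^{1/2}u_\la\|^2.
\]
For integers $s\ge0$, the first norm is equivalent to $\sum_{|\alpha|\le s}\|Z^\alpha u\|$. By Lemma \ref{weight},
\begin{equation}\label{XY}
\|u\|_{X^{s-k}}\lesssim\|u\|_{Y^s}\le\|u\|_{X^s},\qquad\|u\|_{Y^s}\le\|u_t\|_{Y^s}.
\end{equation}

\begin{lemma}\label{tools}
Let $w=w_\la$ or $w=1$. At each time, for scalar $u$ and vector fields $U$,
\begin{align}
\la\big\|w^{1/2}|y|^{-1}u_\la\big\|_{L^2}&\lesssim\|w^{1/2}\nabla u_\la\|_{L^2},\qquad\la\ge2,\label{bern}\\
\|w^{1/2}\eta_\la\|_{L^2(\Gamma)}^2&\lesssim\|w^{1/2}U_\la\|_{L^2}\big(\la\|w^{1/2}U_\la\|_{L^2}+\|w^{1/2}\dv U_\la\|_{L^2}\big).\label{trace}
\end{align}
For any field $u$, any $\nu>0$, $0\le i<j$ and $s\ge0$,
\begin{gather}
\|w^{1/2}\pa_t^iu\|\lesssim\nu^i\|w^{1/2}u\|+\nu^{i-j}\|\pa_t^ju\|,\label{time}\\
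\|au\|_{Y^s}+\Big(\sum_\la\la^{2s+2}\|w_\la^{1/2}[P_\la,a]u\|^2\Big)^{1/2}\lesssim\|u\|_{Y^s}+M_{\lfloor s\rfloor+3}\|u\|.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{wy}, an operator of the form \eqref{kernel} is bounded on $L^2(w\,dS)$ on each sphere $|y|=\text{const}$. So $Zu_\la$ and $\la u_\la$ are comparable in these norms when $\la\ge2$, and the upper bound for $Zu_\la$ holds also for $\la=1$. For scalars $|Zu|\le|y||\nabla u|$, which gives \eqref{bern}. For \eqref{trace}, integrate over $\Omega$ the identity
\[
\dv\big(w(U\cdot y)U\big)=(U\cdot y)\,U\cdot\nabla w+w\big(|U|^2+2(U\cdot y)\dv U+U^i(y^j\pa_i-y^i\pa_j)U^j\big),
\]
with $U_\la$ in place of $U$, and use \eqref{wy}.

The one dimensional Sobolev inequality gives
\[
|\pa_t^iu(t)|\lesssim\nu\int_{t-1/\nu}^t\big(\nu^i|u|+\nu^{i-j}|\pa_t^ju|\big)\,dt'.
\]
This implies \eqref{time}, because $w$ is nonincreasing and $w\le1$.

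For \eqref{comm}, write $a=a'+a''$ with $a'=\sum_{\la'\le\la/16}P_{\la'}a$. Then $|a''|\lesssim\la^{-\lfloor s\rfloor-2}M_{\lfloor s\rfloor+3}$, so $a''$ contributes the last term. Also $[P_\la,a']u=[P_\la,a']\tilde u$, where $\tilde u$ is a sum of boundedly many $u_{\la'}$ with $\la'\approx\la$, and
\[
[P_\la,a']\tilde u=\int K_\la(R)\,(R^*a'-a')\,R^*\tilde u\,dR,\qquad|R^*a'-a'|\lesssim|R|.
\]
So $\|w_\la^{1/2}[P_\la,a']u\|\lesssim\la^{-1}\sum_{\la'\approx\la}\|w_{\la'}^{1/2}u_{\la'}\|$. This bounds the commutator, and the bound for $au$ follows.
\end{proof}

\section{Estimates for the gravitational potential}

Let $\|\cdot\|_m^\pm$ be the sum of the $H^m$ norms over $(0,T)\times\Omega$ and $(0,T)\times(\R^3\setminus\overline\Omega)$.

\begin{lemma}\label{pot}
Let $f,f'$ be supported in a fixed ball, and let $\varphi$ be the decaying solution of $\dv(A\nabla\varphi)=\dv f+f'$. Then
\begin{equation}\label{pot1}
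\|\nabla\varphi\|_m^\pm\lesssim\|(f,f')\|_m^\pm+M_{m+1}\|(f,f')\|.
\end{equation}
If $T=T_0$, no vanishing at $t=0$ is needed. At a fixed time, $(f,f')\mapsto\nabla\varphi$ is bounded on piecewise $H^m$ for $m\le r-1$, provided $A-I\in H^{r-1}$ and $r\ge4$. If $f'=0$, then also
\begin{equation}\label{pot2}
[\nabla\varphi]\lesssim[f]+M_{n+J+1}\|f\|,\qquad\|\nabla\varphi\|_{Y^s}\lesssim\|f\|_{Y^s}+M_{s+3}\|f\|,\quad s=1,2,\dots
\end{equation}
\end{lemma}

\begin{proof}
Testing with $\varphi$ gives $\|\nabla\varphi\|\lesssim\|(f,f')\|$. The bound \eqref{pot1} is the usual regularity estimate for a transmission problem. One differentiates with $\pa_t$, with the $Z_i$, and with coordinate fields cut off away from $\Gamma$. The normal derivatives on each side of $\Gamma$ are then recovered from the equation and from $\curl\nabla\varphi=0$. By \eqref{moser}, the commutators are bounded by $\|\nabla\varphi\|_{m-1}^\pm+M_{m+1}\|\nabla\varphi\|$, and the first term is absorbed by interpolation. The statement at a fixed time has the same proof, with the Sobolev product rule in place of \eqref{moser}.

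Now let $f'=0$. For $D\in\FD$ we have $\|D\nabla\varphi\|\lesssim\|Df\|+\|[D,A]\nabla\varphi\|$. The first bound in \eqref{pot2} follows from \eqref{poinc}, \eqref{leib} and Gr\"onwall's lemma in $T$.

For the second, test the equation $\dv(A\nabla\varphi_\la)=\dv\big(f_\la-[P_\la,A]\nabla\varphi\big)$ with $w\varphi_\la$. By \eqref{wy} and \eqref{bern},
\[
\|w^{-1/2}\varphi_\la\nabla w\|\lesssim\la^{-\vt}\|w^{1/2}\nabla\varphi_\la\|.
\]
So for large $\la$ the terms containing $\nabla w$ can be absorbed, and
\[
\|w^{1/2}\nabla\varphi_\la\|\lesssim\|w^{1/2}f_\la\|+\|w^{1/2}[P_\la,A]\nabla\varphi\|.
\]
Summing and using \eqref{comm}, we get $\|\nabla\varphi\|_{Y^s}\lesssim\|f\|_{Y^s}+\|\nabla\varphi\|_{Y^{s-1}}+M_{s+3}\|f\|$. The middle term is at most $\ve\|\nabla\varphi\|_{Y^s}+C_\ve\|f\|$.
\end{proof}

\section{Energy estimates}\label{energy}

Fix an integer $s\ge J$ and a solution $(U,q)\in E^{s+J+5}$ of \eqref{lin}. Let
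\[
\cS=\|F\|_{s+J+3}+M_{s+J+3}\big(\|U\|_2+\|q\|_1\big).
\]
This is nondecreasing in $T$, and it bounds all the remainders arising from \eqref{leib}, \eqref{moser}, \eqref{comm} and \eqref{pot2}.

\subsection{Estimates for time derivatives}
The first estimate uses only that $\beta\ge0$.

\begin{lemma}\label{crude}
For $0\le n\le s$ we have $[U_t]+[q]+[\eta]\lesssim\|U\|_{X^{n+(J+1)/2}}+\cS$.
\end{lemma}

\begin{proof}
Eliminating $q$, we find that for every smooth vector field $W$ on $\overline\Omega$,
\begin{equation}\label{weak}
\int_\Omega(gU_{tt}+B_1U_t+B_0U+\nabla\varphi-F_1)\cdot W+\int_\Omega(c\dv U-F_2)\dv W+\int_\Gamma\beta\eta\,W\cdot N=0.
\end{equation}
The space of test fields is invariant under rotations. So the identity remains true when $D\in\FD$ is applied to the three factors multiplying $W$, $\dv W$ and $W\cdot N$. Take $W=DU_t$ and integrate over $(0,t)$. Write
\[
\E=\sum_{D}\int_\Omega|DU_t|^2+|\dv DU|^2,\qquad\B=\sum_D\int_\Gamma|D\eta|^2,\qquad I(t)=\int_0^t(\E+\B)\,dt'+\cS(t)^2.
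\]
The principal terms give
\[
\frac12\int_\Omega\big(gDU_t\cdot DU_t+c|\dv DU|^2\big)+\frac12\int_\Gamma\beta|D\eta|^2+O(I).
\]
The other terms in the first integral of \eqref{weak} are $O(I)$, by \eqref{leib} and \eqref{pot2}. There remain
\[
\int_{Q_t}\big([D,c]\dv U-DF_2\big)\,\pa_t\dv DU\qquad\text{and}\qquad\int_{\Sigma_t}\big([D,\beta]\eta\big)\,\pa_tD\eta.
\]
In these we integrate by parts in time. By \eqref{leib}, the time derivative of each first factor has space-time norm $O(I^{1/2})$. So the factor itself has $L^2$ norm $O(I^{1/2})$ at time $t$. After absorbing $(\E I)^{1/2}$, we obtain
\begin{equation}\label{en1}
\E(t)+(\min\beta)\,\B(t)\lesssim I(t)+\big(\B(t)I(t)\big)^{1/2}.
\end{equation}
In particular $\E\lesssim\B+I$. Integrating and using Gr\"onwall's lemma in $T$ gives
\[
\int_0^T\E\,dt\lesssim\int_0^T\B\,dt+\cS^2.
\]
By \eqref{trace} with $w=1$,
\[
\int_0^T\B\,dt\le\ve\int_0^T\E\,dt+C_\ve\sum_D\|DU\|_{X^{1/2}}^2.
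\]
For $D=\pa_t^iZ^\alpha$, apply \eqref{time} to each dyadic piece, with $w=1$, $j=i+1$ and $\nu=\la^{1/2}/\ve'$. This gives
\[
\|DU\|_{X^{1/2}}\lesssim\ve'\|DU_t\|+C_{\ve'}\|U\|_{X^{|\alpha|+(i+1)/2}}.
\]
Here $|\alpha|+(i+1)/2\le n+(J+1)/2$. Choosing $\ve$ and then $\ve'$ small bounds $[U_t]$, $[\dv U]$ and $[\eta]$. The bound for $q=F_2-c\dv U$ follows.
\end{proof}

\subsection{The weighted energy estimate}

\begin{prop}\label{weighted}
We have $\|U_t\|_{Y^s}\lesssim\cS$.
\end{prop}

\begin{proof}
Let $\Lambda=\|U_t\|_{Y^s}+\cS$ and $n=\lceil s+1-J\vt\rceil$. Then $0\le n\le s$, and
\[
n+\frac{J+1}2\le s+\frac52-\frac J{k+2}\le s-k.
\]
So Lemma \ref{crude} and \eqref{XY} give
\[
\|\pa_t^{J+1}U\|_{X^n}+\|\pa_t^Jq\|_{X^n}\lesssim\Lambda.
\]
By \eqref{time} with $i=1$, $j=J$ and $\nu=\la^\vt$,
\begin{equation}\label{step}
\|u_t\|_{Y^{\sigma-\vt}}\lesssim\|u\|_{Y^\sigma}+\|\pa_t^Ju\|_{X^{\sigma-J\vt}}.
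\end{equation}
Taking $u=U_t$ and $\sigma=s$ gives $\|U_{tt}\|_{Y^{s-\vt}}\lesssim\Lambda$. The first equation of \eqref{lin}, with \eqref{comm} and \eqref{pot2}, then gives $\|\nabla q\|_{Y^{s-\vt}}\lesssim\Lambda$. By \eqref{bern}, and Hardy's inequality for $\la=1$,
\begin{equation}\label{qsmall}
\big\||y|^{-1}q\big\|_{Y^{s+1-\vt}}\lesssim\Lambda.
\end{equation}
Next take $u=q$ and $\sigma=s+1-\vt$ in \eqref{step}, and use the second equation of \eqref{lin} and then \eqref{trace}. We obtain
\begin{equation}\label{divsmall}
\|\dv U_t\|_{Y^{s+1-2\vt}}\lesssim\Lambda,\qquad\|\eta\|_{Y^{s-1/2}}\le\|\eta_t\|_{Y^{s-1/2}}\lesssim\Lambda.
\end{equation}

Now apply $P_\la$ to \eqref{lin}, writing a dot for $\pa_t$:
\begin{gather*}
g\ddot U_\la+\nabla q_\la=R_\la:=P_\la(F_1-B_1U_t-B_0U-\nabla\varphi)-[P_\la,g]U_{tt},\\
q_\la=(\beta+\mu)\eta_\la-\mu\eta_\la+[P_\la,\beta]\eta\quad\text{on }\Gamma.
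\end{gather*}
Define
\[
\E_\la=\frac12\int_\Omega w\,g\dot U_\la\cdot\dot U_\la+\frac12\int_\Gamma w(\beta+\mu)\eta_\la^2.
\]
Multiplying by $w\dot U_\la$ and using \eqref{wt}, we get $\dot\E_\la\le C\E_\la+I_1+\dots+I_5$, where
\begin{gather*}
I_1=\int_\Omega wR_\la\cdot\dot U_\la,\qquad I_2=\int_\Omega q_\la\nabla w\cdot\dot U_\la,\qquad I_3=\int_\Omega wq_\la\dv\dot U_\la,\\
I_4=-\int_\Gamma w\big([P_\la,\beta]\eta\big)\dot\eta_\la,\qquad I_5=\mu\int_\Gamma w\eta_\la\dot\eta_\la.
\end{gather*}
Put $\bar I_j=\sum_\la\la^{2s}\int_0^T|I_j|\,dt$. By \eqref{comm}, \eqref{pot2} and \eqref{wy},
\begin{align*}
\bar I_1&\lesssim\big(\Lambda+\|U_{tt}\|_{Y^{s-1}}\big)\|U_t\|_{Y^s},&
\bar I_2&\lesssim\big\||y|^{-1}q\big\|_{Y^{s+1-\vt}}\|U_t\|_{Y^s},\\
\bar I_3&\le\|q\|_{Y^{s+1-\vt}}\|\dv U_t\|_{Y^{s-1+\vt}},&
\bar I_4&\lesssim\big(\|\eta\|_{Y^{s-1/2}}+\cS\big)\|\eta_t\|_{Y^{s-1/2}}.
\end{align*}
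All four are $O(\Lambda^2)$ by \eqref{qsmall} and \eqref{divsmall}. For $\bar I_3$ we use that $\vt\le2/3$.

For $I_5$, the inequality $\beta\ge\delta t^k$ and \eqref{trace} give
\begin{align*}
|I_5|&\lesssim\frac{\mu}{(\delta t^k+\mu)^{1/2}}\,\E_\la^{1/2}\Big(\la^{1/2}\E_\la^{1/2}+\la^{-1/2}\|w^{1/2}\dv\dot U_\la\|_{L^2}\Big)\\
&\lesssim(1+\omega_\la(t))\,\E_\la+\la^{-1}\|w^{1/2}\dv\dot U_\la\|_{L^2}^2,
\end{align*}
where $\omega_\la=\la^{1/2}\mu(\delta t^k+\mu)^{-1/2}$. Since $k>2$, the choice of $\mu$ gives
\[
\int_0^\infty\omega_\la\,dt=C\la^{1/2}\mu^{1/2+1/k}=C.
\]
Also $\|\dv U_t\|_{Y^{s-1/2}}\lesssim\Lambda$ by \eqref{divsmall}. Apply Gr\"onwall's lemma for each $\la$ and then sum, to get $\sum_\la\la^{2s}\E_\la(T)\lesssim\Lambda(T)^2$. Hence $\|U_t\|_{Y^s}^2\lesssim\int_0^T\Lambda(t)^2dt$, and Gr\"onwall's lemma in $T$ completes the proof.
\end{proof}

\section{Elliptic estimates and existence for the linearized problem}\label{ell}

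\begin{proof}[Proof of Theorem \ref{linear}]
\emph{The estimate.} Take $s=m+J+k+1$, so that $s+J+3=m+d_0$. Proposition \ref{weighted} and \eqref{XY} give $\|U\|_{X^{s-k}}\lesssim\cS$. Lemma \ref{crude} with $n=m+1$ then gives
\[
\mathcal N_0+\|\eta\|_{H^{m+1}(\Sigma_T)}\lesssim\cS,\qquad\text{where}\quad\mathcal N_i=\sum_{j\le m-i}\|\pa_t^{j+1}U\|_{L^2_tH^i_y}+\|\pa_t^jq\|_{L^2_tH^i_y}.
\]
Let $\mathcal R=\|U\|_m+\|q\|_{m-1}+\cS$. We claim that $\mathcal N_i\lesssim\mathcal N_{i-1}+\mathcal R$ for $1\le i\le m$.

For the terms with $q$, solve the first equation of \eqref{lin} for $\nabla q$ and use \eqref{moser} and \eqref{pot1}. For the terms with $U$, we use the div-curl estimate
\[
\|W\|_{H^i}\lesssim\sum_{|\alpha|\le i-1}\big(\|\dv\pa_y^\alpha W\|_{L^2}+\|\curl(g\,\pa_y^\alpha W)\|_{L^2}\big)+\|W\cdot N\|_{H^i(\Gamma)}+\|W\|_{H^{i-1}},
\]
with $W=\pa_t^{j+1}U$. Its constant depends only on $i$ and $M$, as one sees by freezing $g$. The second equation of \eqref{lin} bounds the divergence by $\mathcal N_{i-1}+\mathcal R$. For the curl, integrate the first equation in time:
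\begin{equation}\label{volt}
gU_t=\mathcal VU+\int_0^t\big(F_1-\nabla(q+\varphi)\big)dt',\qquad\mathcal VU=(g_t-B_1)U+\int_0^t\big((B_1-g_t)_t-B_0\big)U\,dt'.
\end{equation}
So $\|\curl(gU_t)\|_{m-1}\lesssim\mathcal R$. The commutators with $g$ are $O(\mathcal R)$ by \eqref{moser}, which proves the claim. Thus
\[
\|U_t\|_m+\|q\|_m\lesssim\|U\|_m+\|q\|_{m-1}+\|F\|_{m+d_0}+M_{m+d_0}\big(\|U\|_2+\|q\|_1\big).
\]
For $m=2$, \eqref{poinc} and Gr\"onwall's lemma in $T$ give $\|(U,q)\|_2\lesssim\|F\|_{d_0+2}$. Inserting this and repeating the argument gives \eqref{tame} for all $m$.

\emph{Existence.} Suppose first that the coefficients and $F$ are smooth, that $F$ vanishes near $t=0$, and that $\beta\ge\ve>0$. Solve the ordinary differential equation \eqref{weak}, with zero data, in the space of vector polynomials of degree at most $L$. This space is invariant under rotations, so the derivation of \eqref{en1} applies. If we let constants depend on all derivatives of the coefficients, we may replace $\cS$ there by a norm of $F$. Since $\beta\ge\ve$, \eqref{en1} bounds $\E+\B$ for every $n$, uniformly in $L$.

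A weak limit $U$ satisfies \eqref{weak} for all smooth $W$, and hence \eqref{lin}. All the derivatives $\pa_t^iZ^\alpha$ of $U$, $q$ and $\eta$ are in $L^2$. In particular $\eta$ is smooth.

To see that $U$ is smooth, suppose that all its time derivatives lie in $L^2_tH^i_y$. By \eqref{lin} and Lemma \ref{pot}, those of $q$ and $\dv U$ lie in $L^2_tH^{i+1}_y$. Let $\mathbb P_t$ be the $g$-orthogonal projection onto divergence free fields tangent to $\Gamma$. It is bounded on each $H^i(\Omega)$, is smooth in $t$, and annihilates fields of the form $g^{-1}\nabla\psi$. The field $(1-\mathbb P_t)U_t$ is given by a Neumann problem with data $\dv U_t$ and $\eta_t$. So \eqref{volt} gives
\[
U_t=\mathbb P_t\,g^{-1}\mathcal VU+\tilde F,
\]
where $\tilde F$ and its time derivatives lie in $L^2_tH^{i+1}_y$. This Volterra equation is uniquely solvable both in $L^2_tL^2_y$ and in $L^2_tH^{i+1}_y$. Hence $U$, and by differentiation all its time derivatives, lie in $L^2_tH^{i+1}_y$. By induction $(U,q)$ is smooth, and \eqref{tame} holds for it.

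In general, mollify the coefficients and $F$, shifting $F$ forward in time. Add to $\beta$ a positive constant tending to zero, so that \eqref{ass} is preserved. The bounds \eqref{tame} are uniform, and a weak limit is the required solution.
\end{proof}

\section{Necessity of the sign condition}\label{nec}

\begin{proof}[Proof of the necessity in Theorem \ref{iff}]
Suppose that \eqref{stable} holds and that (T$_{m+1}$) fails. Then there are points $(t_*,y_*)\in\Sigma_T$, with $t_*>0$ arbitrarily small, at which $b<t_*^{m+1}$.

\emph{A nearby motion with the wrong sign.} Let $\zeta\in C_c^\infty((1/2,2))$ with $\zeta(1)=1$, and put
\[
x'=x-\frac{\rho'(0)}{\rho(0)}\,t_*^{m+1}\zeta(t/t_*)\,(1-|y|^2)^2(\pa x)y.
\]
Then $\pa x'=\pa x$ on $\Gamma$, so $x'$ is admissible, and $\|x'-x\|_m=O(t_*)$. Differentiating $\rho(h)\kappa=\varrho$ in the normal direction shows that $b'=b-8t_*^{m+1}\zeta(t/t_*)$. Fix $t_*$ so small that $\|x'-x\|_m<\ve/2$, and consider \eqref{lin} at $x'$. It has $\beta(t_*,y_*)<0$.

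\emph{The linearized inequality.} Let $\xi$ be smooth and vanish near $t=0$, and suppose that the corresponding variation of $\kappa$ is zero on $\Gamma$. On $\Gamma$, the Jacobian of
\[
x'+\tau\xi+(1-|y|^2)(\cH\theta)(\pa x')y
\]
is affine in $\theta$, with nonzero slope for small $\tau$. So there is a smooth $\theta=O(\tau^2)$ for which this motion is admissible. Dividing \eqref{stable} by $\tau$ and letting $\tau\to0$ gives $\|U\|\lesssim\|F_1\|_m$ on $Q_t$. This holds for all smooth solutions of \eqref{lin} with $F_2=0$ that vanish near $t=0$.

Now let $(U,q)$ be any smooth pair vanishing near $t=0$. Define $F$ by \eqref{lin}, and let $F_3=q-\beta\eta$ on $\Sigma_T$. Set
\[
\tilde U=U+\tfrac12(1-|y|^2)\,\cH\big((F_2-F_3)/c\big)\,y,\qquad\tilde q=-c\dv\tilde U.
\]
This pair satisfies the boundary condition and has $\tilde F_2=0$. Applying the previous inequality to it gives
\begin{equation}\label{linstab}
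\|U\|\lesssim\|F\|_{m+3}+\|F_3\|_{H^{m+2}(\Sigma_t)}\quad\text{on }Q_t,\qquad t_*\le t\le T.
\end{equation}

\emph{Growing solutions.} We contradict \eqref{linstab} by a rescaling argument of Ivrii--Petkov type \cite{IP}. Choose coordinates $z$ centered at $y_*$ in which $\Omega=\{z_3<0\}$. If $U$ is transformed as a vector density, then \eqref{lin} keeps its form, with $\eta=U^3$. After a linear change of coordinates, $g=I$ at $(t_*,0)$. There $A=g^{-1}/\rho$ is a multiple of $I$, and $\beta=-\gamma^2$ with $\gamma>0$. For a small parameter $\epsilon$ put
\begin{gather*}
t=t_*+\epsilon\tau,\qquad z=(\epsilon\sigma_1,\epsilon\sigma_2,\epsilon^2\sigma_3),\\
(U,q,\varphi)=e^{iz_1/\epsilon^2}\sum_{j\le K}\epsilon^j(U_j,q_j,\epsilon^2\psi_j)(\tau,\sigma).
\end{gather*}
Let $\mathcal C$ be the class of functions equal to $e^{\gamma\tau-|\sigma_3|}$ times a polynomial in $(\tau,\sigma_3)$ with coefficients in $C_c^\infty(\{\sigma_1^2+\sigma_2^2<1\})$. For $\psi_j$ we allow different polynomials on the two sides of $\sigma_3=0$.

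Expand the coefficients of \eqref{lin} by Taylor's formula and equate powers of $\epsilon$. With $\nabla_0=(i,0,\pa_{\sigma_3})$, this gives
\[
\pa_\tau^2U_j+\nabla_0q_j=f_1,\qquad\nabla_0\cdot U_j=f_2\quad(\sigma_3<0),\qquad q_j+\gamma^2U_j^3=f_3\quad(\sigma_3=0).
\]
The right sides belong to $\mathcal C$, or are traces of such functions, and are determined by the terms of index less than $j$.

On $\mathcal C$ the operator $\pa_\tau$ is invertible and $\pa_{\sigma_3}^2-1$ is onto. So the first two equations are solved by
\[
(\pa_{\sigma_3}^2-1)q_j=\nabla_0\cdot f_1-\pa_\tau^2f_2,\qquad U_j=\pa_\tau^{-2}(f_1-\nabla_0q_j).
\]
Adding $e^{\sigma_3}\theta(\tau,\sigma_1,\sigma_2)$ to $q_j$ changes the left side of the third equation by $(1-\gamma^2\pa_\tau^{-2})\theta$. This operator maps $e^{\gamma\tau}\mathbb C[\tau]$ onto itself, so the third equation can be solved as well. For $j=0$ we take the nonzero solution $q_0=e^{\gamma\tau+\sigma_3}\theta_0(\sigma_1,\sigma_2)$.

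Once $U_j$ is known, the equation for the potential prescribes $(\pa_{\sigma_3}^2-1)\psi_j$ on each side and the jump of $\pa_{\sigma_3}\psi_j$, with $\psi_j$ continuous. This is solvable in $\mathcal C$, since we may add a multiple of $e^{-|\sigma_3|}$ on each side.

Multiply the sums by a fixed cutoff in $z_3$, and by a function of $\tau$ that equals zero for $\tau\le0$ and one for $\tau\ge1$. Let $t=t_*+\epsilon L\log(1/\epsilon)$. On $Q_t$ the errors in all the equations are
\[
O\big(\epsilon^{-C}+\epsilon^{K-C-\gamma L}\big)
\]
in the norms of \eqref{linstab}, where the exponent $C$ depends only on $m$. The first term comes from the cutoff in time and the second from the truncation. By \eqref{pot1}, the same bound holds when the approximate potential is replaced by the exact one. On the other hand, the leading term gives $\|U\|\gtrsim\epsilon^{3-\gamma L}$. Choose $L$ with $\gamma L>C+3$, and then $K>\gamma L$. As $\epsilon\to0$, the real or the imaginary part of $(U,q)$ violates \eqref{linstab}.
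\end{proof}

\appendix
\section{Existence of compatible data with a prescribed Taylor coefficient}

\begin{prop}\label{data}
Let $x_0$ be a smooth embedding, let $b_0,\dots,b_k\in C^\infty(\Gamma)$ be arbitrary, and let $k+4\le r<\infty$. If $|G|$ is small, there are $V_0,h_0\in H^r(\Omega)$, compatible to order $r-3$, such that $-\pa_Nh_j|_\Gamma=b_j$ for $j\le k$.
\end{prop}

The scaling $(x,h)\mapsto(\epsilon x(t/\epsilon),h(t/\epsilon))$ replaces $G$ by $G/\epsilon^2$ and $b_j$ by $\epsilon^{-j}b_j$. So for any fixed $G$, the proposition gives data on all sufficiently small copies of $\D_0$.

\begin{proof}
Since $x_0$ is smooth, the recursion of Section 2.2 shows that $h_j\in H^{r-j}$ depends smoothly on $(V_0,h_0,G)\in H^r\times H^r\times\R$. Consider the map sending $(V_0,h_0)$ to $h_0|_\Gamma$ and the pairs
\[
(h_j,\pa_Nh_{j-1})|_\Gamma\in H^{r-j-1/2}(\Gamma)^2,\qquad1\le j\le r-3.
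\]
For $G=0$, $h_j$ is a differential expression of order $j$ in the data. With $c_s^2=\rho/\rho'$, its principal part in Eulerian variables is $c_s^j\Delta^{j/2}h_0$ for even $j$, and $-c_s^{j+1}\Delta^{(j-1)/2}\dv V_0$ for odd $j$. The two entries of the $j$th pair are therefore, in some order, nonvanishing multiples of $\pa_N^jh_0$ and $n\cdot\pa_N^jV_0$, plus terms with fewer normal derivatives.

Choosing these normal derivatives successively, we obtain smooth data with the required values when $G=0$. We can keep $h_0$ in the domain of $\rho$ by supporting it in a thin layer. The differential of the map at these data has the same triangular form, so it is onto by the trace theorem. The implicit function theorem gives the result for small $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
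\bibitem{CDR} M. Cicognani, D. Del Santo, M. Reissig, A dyadic decomposition approach to a finitely degenerate hyperbolic problem, arXiv:math/0508644.
\bibitem{CJS} F. Colombini, E. Jannelli, S. Spagnolo, Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time, Ann. Scuola Norm. Sup. Pisa 10 (1983).
\bibitem{CS} F. Colombini, S. Spagnolo, An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$, Acta Math. 148 (1982).
\bibitem{CHS} D. Coutand, J. Hole, S. Shkoller, Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit, SIAM J. Math. Anal. 45 (2013).
\bibitem{E} D. Ebin, The equations of motion of a perfect fluid with free boundary are not well posed, Comm. Partial Differential Equations 12 (1987).
\bibitem{GLL} D. Ginsberg, H. Lindblad, C. Luo, Local well-posedness for the motion of a compressible, self-gravitating liquid with free surface boundary, Arch. Ration. Mech. Anal. 236 (2020); arXiv:1902.08600.
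\bibitem{H} C. Hao, Rayleigh--Taylor instability and Hadamard ill-posedness for the rotating free-boundary Euler equations in three dimensions, arXiv:2611.15083.
\bibitem{IP} V. Ivrii, V. Petkov, Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed, Russian Math. Surveys 29 (1974).
\bibitem{L1} H. Lindblad, Well-posedness for the linearized motion of a compressible liquid with free surface boundary, Comm. Math. Phys. 236 (2003).
\bibitem{L2} H. Lindblad, Well posedness for the motion of a compressible liquid with free surface boundary, Comm. Math. Phys. 260 (2005).
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{LZ1} C. Luo, J. Zhang, Local well-posedness for the motion of a compressible gravity water wave with vorticity, arXiv:2109.02822.
\bibitem{LZ2} T. Luo, R. Zhang, Hadamard local well-posedness for compressible liquids with a free surface, arXiv:2609.40163.
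\bibitem{Mo} J. Moser, A new technique for the construction of solutions of nonlinear differential equations, Proc. Nat. Acad. Sci. USA 47 (1961).
\bibitem{O} O. Oleinik, On the Cauchy problem for weakly hyperbolic equations, Comm. Pure Appl. Math. 23 (1970).
\bibitem{P} R. Palais, Extending diffeomorphisms, Proc. Amer. Math. Soc. 11 (1960).
\bibitem{SR} X. Saint Raymond, A simple Nash--Moser implicit function theorem, Enseign. Math. 35 (1989).
\bibitem{T} Y. Trakhinin, Local existence for the free boundary problem for nonrelativistic and relativistic compressible Euler equations with a vacuum boundary condition, Comm. Pure Appl. Math. 62 (2009).
\bibitem{W} S. Wu, Wellposedness of the 2D full water wave equation in a regime that allows for non-$C^1$ interfaces, arXiv:1803.08560.
\end{thebibliography}

\end{document}
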